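\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathbf A}
\newcommand{\BJ}{\mathbf J}
\newcommand{\BL}{\mathbf L}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An exact counting formula for Smilansky's model]
{An exact formula for the number of eigenvalues in Smilansky's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operators $\BA_\a$, $0<\a<\sqrt2$, of Smilansky's
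model. By a theorem of Solomyak, the number of their eigenvalues below
the threshold $1/2$ is asymptotic to $1/(4\om)$ as
$\om=(1-\a^2/2)^{1/2}\to0$. We show that for small $\om$ the counting
function is given, at all energies up to and including the threshold,
by a formula with no remainder. The formula involves a ratio of Gamma
functions and two functions which are analytic at $\om=0$. It yields
complete expansions for the couplings at which new eigenvalues appear,
and convergent expansions, with irrational exponents, for the
individual eigenvalues. We also prove two-sided bounds with optimal
constants, valid for all eigenvalues and all $\a$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the lower spectrum of the self-adjoint
operator $\BA_\a$ in $\mathsf L^2(\R^2)$ which acts as
\begin{equation}\label{eq}
U\mapsto -U''_{xx}+\tfrac12\bigl(-U''_{yy}+y^2U\bigr)
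\end{equation}
on functions satisfying
\begin{equation}\label{tran}
U'_x(+0,y)-U'_x(-0,y)=\a y\,U(0,y),\qquad y\in\R.
\end{equation}
We always assume that $0<\a<\sqrt2$, so that $\BA_\a$ is defined by a
closed positive quadratic form. The numbers of eigenvalues of an
operator $\mathbf T$ below and above a point $s$ are denoted by
$N_-(s;\mathbf T)$ and $N_+(s;\mathbf T)$, and $\lceil t\rceil$ is the
least integer $\ge t$. For an energy $\l\in(0,1/2]$ we put
\[
s=\frac{\sqrt2}{\a},\quad \om=\sqrt{1-\frac{\a^2}2},\quad
\vare=\frac12-\l,\quad \ka=\frac{\l}{2\om},\quad \nu_0=\frac1{\sqrt2}.
\]

The model is due to Smilansky \cite{sm}, and its mathematical study
began in \cite{sol1}; see \cite{ns} for the continuous spectrum. The
essential spectrum of $\BA_\a$ is $[1/2,\infty)$. Below it there are
finitely many positive eigenvalues $\l_0\le\l_1\le\dots$. Solomyak
\cite{sol} reduced their counting to a problem for a Jacobi matrix and
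obtained a formula equivalent to
\begin{equation}\label{old}
N_-(1/2;\BA_\a)\sim\frac1{4\om},\qquad \a\nearrow\sqrt2.
\end{equation}
Analogues of \eqref{old} are known for two oscillators \cite{es} and
for other contact interactions \cite{el1,el2}; they also concern the
leading term. Exner, Lotoreichik and Tater \cite{elt} found the
behaviour of $\l_0$ as $\a\to0$. They also computed numerically the
first couplings at which new eigenvalues appear, and observed that near
$\a=\sqrt2$ the eigenvalues are almost equidistant.

\vskip0.2cm
Our aim is to determine the integer $N_-(\l;\BA_\a)$ itself. The main
result is Theorem \ref{t2}. It states that for all sufficiently small
$\om$ and all $\l\in(0,1/2]$
\begin{equation}\label{main}
N_-(\l;\BA_\a)=\Biggl\lceil\ka-\frac{1+\nu}2+\frac1\pi\arg\Biggl(1+
e^{i\pi\nu}h\,\om^\nu\,
\frac{\G(\ka+\frac{1+\nu}2)}{\G(\ka+\frac{1-\nu}2)}\Biggr)\Biggr\rceil,
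\end{equation}
where $\nu=\nu(\l,\om^2)$ and $h=h(\sqrt\vare,\om^2)$ are real-analytic
up to and including $\om=0$, $\l=0$ and $\vare=0$. Thus the whole
singularity at the critical coupling is explicit. In particular
(Theorem \ref{t4}), $N_-(1/2;\BA_\a)=\lceil\frac1{4\om}-\delta\rceil$
where $\delta$ has a complete expansion in powers of $\om^2$, and for
each fixed $k$
\[
\l_k=\Bigl(2k+1+\frac1{\sqrt2}\Bigr)\om-C_k\,\om^{1+1/\sqrt2}+\dots,
\qquad C_k>0,
\]
the series being convergent. The whole range of $\a$ is covered by the
explicit bounds of Theorem \ref{t1}. They determine $N_-(1/2;\BA_\a)$
exactly, unless the fractional part of $1/(4\om)$ lies between $0.27$
and $0.3125$.

\vskip0.2cm
To prove \eqref{main} we transform the three-term recurrence of
\cite{sol} exactly into the Whittaker equation. Comparison with Coulomb
wave functions is the basic idea of quantum defect theory \cite{se}.
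The substitution $v=Aw+Bw'$ which we use is standard in uniform
asymptotics, see \cite{ol} and, for difference equations, \cite{cl}.
To make it exact, one has to adjust the index $\nu$ of the Whittaker
equation. This index is akin to the renormalized angular momentum of
\cite{mst} and to the monodromy invariant in the analytic
classification of differential systems \cite{kl}. We read it off the
late coefficients of a formal series, as is done for Birkhoff
invariants in \cite{jlp}.

\section{Jacobi matrices $\BJ(\vare)$ and $\BJ_*$}
All Jacobi matrices below act in $\ell^2(\N_0)$, $\N_0=\{0,1,\dots\}$.
They have zero diagonal and positive entries
$j_n=j_{n,n-1}=j_{n-1,n}$, $n\in\N$, tending to $1/2$. Their spectrum
above $1$ is therefore discrete and simple. We need two known results.

\begin{prop}[{\cite[Theorem 3.1]{sol}}]\label{p1}
Let $0<\vare<1/2$ and let $\BJ(\vare)$ have the entries
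$j_n=\frac12n^{1/2}(n+\vare)^{-1/4}(n-1+\vare)^{-1/4}$. Then
$N_-(1/2-\vare;\BA_\a)=N_+(s;\BJ(\vare))$.
\end{prop}

\begin{prop}[{\cite{va}; see \cite[Section 4]{sol}}]\label{p2}
Let $l>r>0$. The eigenvalues $s>1$ of the Pollaczek matrix, whose
entries are given by
\[
4\wt j_n^{\,2}=\frac{n(n+2l-1)}{(n+l-r-1)(n+l-r)},
\]
are the solutions of $\sqrt{1-s^{-2}}=r/(k+l)$, $k\in\N_0$.
\end{prop}

At the threshold, \cite[Theorem 3.2]{sol} leaves an ambiguity of one
unit. It disappears if two rows of the matrix are deleted instead of one.

\begin{lem}\label{l1}
Let $\BJ_*$ have the entries
$j_n=\frac12\bigl(\frac{n+2}{n+1}\bigr)^{1/4}$. Then
\[N_-(1/2;\BA_\a)=1+N_+(s;\BJ_*).\]
\end{lem}
\begin{proof}
After the substitution $v_n=(n+\vare)^{1/4}c_n$ the quadratic form of
$s-\BJ(\vare)$ becomes
\[
\mathbf q_\vare[c]=s\sum_{n\ge0}\sqrt{n+\vare}\,|c_n|^2
-\sum_{n\ge1}\sqrt n\,\re(c_n\overline{c_{n-1}}),
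\qquad \sum\sqrt{n+1}\,|c_n|^2<\infty.
\]
These forms decrease to $\mathbf q_0$ as $\vare\searrow0$. By
Proposition \ref{p1}, $N_-(1/2;\BA_\a)$ is thus the number of negative
squares of $\mathbf q_0$. The terms of $\mathbf q_0$ containing $c_0$
or $c_1$ add up to $\re(c_0'\overline{c_1})$, where
$c_0'=sc_1-c_0-\sqrt2c_2$ can replace $c_0$ as an independent variable.
They contribute one negative square. The remaining terms give the form
of $s-\BJ_*$.
\end{proof}

For $\l<1/2$, let $s_0>s_1>\dots$ be the eigenvalues of $\BJ(\vare)$
above $1$. For $\l=1/2$, let $s_0=\infty$ and let $s_1>s_2>\dots$ be
those of $\BJ_*$. Put $\om_k(\l)=(1-s_k^{-2})^{1/2}$. Then
\begin{equation}\label{count}
N_-(\l;\BA_\a)>k\quad\Longleftrightarrow\quad\om<\om_k(\l).
\end{equation}
In particular, $\om_k(\l)$ is non-decreasing in $\l$. In both cases, a
number $\om\in(0,1)$ is one of the $\om_k(\l)$ if and only if the
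recurrence
\begin{equation}\label{rec}
\sqrt{n+1}\,c_{n+1}+\sqrt n\,c_{n-1}=2s\sqrt{n+\vare}\,c_n,\qquad n\in\N,
\end{equation}
has a non-zero solution such that $\sum\sqrt n|c_n|^2<\infty$ and
\begin{equation}\label{bc}
\mathcal F[c]:=2s\sqrt\vare\,c_0-c_1=0.
\end{equation}
The discrete Wronskian is constant, so the summability condition
determines a solution of \eqref{rec} up to a factor.

We compare Jacobi matrices by means of the next lemma (see also
Remark 5.2).

\begin{lem}\label{l2}
Let $\BJ,\BJ'$ have the entries $j_n,j_n'$. If the sequence $j'_n/j_n$
is non-increasing, then $N_+(s;\BJ)\le N_+(s;\BJ')$ for all $s>1$.
\end{lem}
\begin{proof}
The numbers $\phi_n=\log(j_n'/j_n)$ decrease to zero. Define
$\log\varrho_n=\phi_{n+1}-\phi_{n+2}+\phi_{n+3}-\dots\in[0,\phi_1]$.
Then $\varrho_{n-1}\varrho_n=j_n'/j_n$, that is,
$\BJ'=\varrho\BJ\varrho$ with a bounded diagonal operator $\varrho\ge1$.
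If $(\BJ g,g)>s\|g\|^2$, then $g'=\varrho^{-1}g$ satisfies
$(\BJ'g',g')>s\|g'\|^2$. It remains to apply the variational principle.
\end{proof}

\section{Function $N_-(\l;\BA_\a)$}
We start with estimates which hold for every value of the coupling.

\begin{thm}\label{t1}
Let $0<\a<\sqrt2$. For all $\l\in(0,1/2]$
\begin{equation}\label{b1}
\Bigl\lceil\ka-\frac{1-\l+\nu_0}2\Bigr\rceil\le N_-(\l;\BA_\a)\le
\Bigl\lceil\ka-\frac{1-\l}2\Bigr\rceil,
\end{equation}
and hence every eigenvalue below $1/2$ satisfies
\begin{equation}\label{b2}
(2k+1)\frac{\om}{1+\om}\le\l_k\le(2k+1+\nu_0)\frac{\om}{1+\om}.
\end{equation}
At the threshold,
\begin{equation}\label{b3}
\max\Bigl\{1,\Bigl\lceil\frac1{4\om}-\frac5{16}\Bigr\rceil\Bigr\}
\le N_-(1/2;\BA_\a)\le
\max\Bigl\{1,\Bigl\lceil\frac1{4\om}-\frac{27}{100}\Bigr\rceil\Bigr\}.
\end{equation}
\end{thm}
The additive constants $1$ and $1+\nu_0$ in \eqref{b2} cannot be
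improved. For the first one, take $k=0$ and $\a\to0$. For the second
one, see \eqref{low} below.

\begin{proof}
By \eqref{count} and the equality $\om_0(1/2)=1$, it suffices to prove
\begin{gather}
k+\frac{1-\l}2\le\frac{\l}{2\om_k(\l)}\le k+\frac{1-\l+\nu_0}2,
\qquad k\in\N_0,\label{w1}\\
k+\frac{27}{100}\le\frac1{4\om_k(1/2)}\le k+\frac5{16},\qquad k\in\N.
\label{w2}
\end{gather}
For $\l=1/2$, \eqref{w1} follows from \eqref{w2}. For $\l<1/2$ we
compare $\BJ(\vare)$ with the Pollaczek matrix for $r=\l/2$,
$l=(1-\l+\mu)/2$. With $x=n-\l>1/2$,
\[
\Bigl(\frac{\wt j_n}{j_n}\Bigr)^4=
\frac{(x+\mu)^2(x^2-\frac14)}{\bigl((x+\frac\mu2)^2-\frac14\bigr)^2}.
\]
For $\mu=0$ this is $x^2/(x^2-\frac14)$, which decreases. For
$\mu=\nu_0$ it equals
\[
1-\frac{\frac14\nu_0(x+\nu_0)+\frac1{64}}
{\bigl(x(x+\nu_0)-\frac18\bigr)^2}.
\]
This increases, because the logarithmic derivative of the numerator is
less than $1/x$ and that of the denominator is greater than $2/x$. Now
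\eqref{w1} follows from Lemma \ref{l2} and Proposition \ref{p2}.

Next, compare $\BJ_*$ with the Pollaczek matrix for $r=1/4$,
$l=5/4+\eta$. Here $(\wt j_n/j_n)^4=1+E(n)/F(n)$, where
$F(n)=(n+\eta)^2(n+1+\eta)^2(n+2)$ and
\begin{multline*}
E(n)=(\tfrac14-4\eta-2\eta^2)n^3+(\tfrac14-8\eta-14\eta^2-4\eta^3)n^2\\
-\eta(1+\eta)(4+9\eta+\eta^2)n-2\eta^2(1+\eta)^2.
\end{multline*}
If $0\le\eta\le1/16$ and $n\ge1$, then
$nF'/F\ge\frac2{1+\eta}+\frac2{2+\eta}+\frac13>3$, so $F(n)/n^3$
increases. For $\eta=1/16$ all coefficients of $E$ are negative, and
therefore $E/F$ increases. For $\eta=1/50$,
\[
E(n)/n^3=0.1692+0.084368\,n^{-1}-0.08528016\,n^{-2}-0.00083232\,n^{-3}
\]
is positive and decreases along the integers $n\ge2$. Also
$E(1)/F(1)>0.013>E(2)/F(2)$. Hence in this case the sequence
$E(n)/F(n)$ decreases. Lemma \ref{l2} and Proposition \ref{p2} give
\eqref{w2}.
\end{proof}

We now come to the exact formula.

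\begin{thm}\label{t2}
There exist $\om_*>0$ and functions $\nu=\nu(\l,\om^2)\in(1/2,1)$ and
$h=h(\sqrt\vare,\om^2)>0$, real-analytic in the indicated variables on
the closed set $0\le\l\le1/2$, $0\le\om\le\om_*$, with the following
property. Put
\begin{equation}\label{delta}
Z=\om^\nu\frac{\G(\ka+\frac{1+\nu}2)}{\G(\ka+\frac{1-\nu}2)},\qquad
\delta(\l,\om)=\frac{1+\nu}2-\frac1\pi\arg\bigl(1+e^{i\pi\nu}hZ\bigr),
\end{equation}
where the argument lies in $(0,\pi\nu)$. Then
\begin{equation}\label{exact}
N_-(\l;\BA_\a)=\Bigl\lceil\frac\l{2\om}-\delta(\l,\om)\Bigr\rceil,
\qquad 0<\l\le\frac12,\quad 0<\om\le\om_*.
\end{equation}
Moreover, $\nu=\nu_0+O(\l^2+\om^2)$.
\end{thm}

The proof rests on a statement about the recurrence \eqref{rec}. From
now on $x$ denotes a continuous version of $n+\vare$. Write
$s=\cosh\xi$, so that $\om=\tanh\xi$, and $\xi^2$, $\om^2$ are analytic
functions of each other near zero. If $c_n=x^{-1/4}v(x)$ at
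$x=n+\vare$, then \eqref{rec} takes the form
\begin{equation}\label{L}
\begin{gathered}
\CL v(x):=\g_+(x)v(x+1)+\g_-(x)v(x-1)-2\cosh\xi\;v(x)=0,\\
\g_\pm(x)=\frac{(x+\l\pm\frac12)^{1/2}}{x^{1/4}(x\pm1)^{1/4}}.
\end{gathered}
\end{equation}
We relate it to the Whittaker equation
\begin{equation}\label{W}
w''=Qw,\qquad Q(x)=\xi^2-\frac{\l\,\xi\coth\xi}{x}+\frac{b}{x^2},
\qquad b=\frac{\nu^2-1}4.
\end{equation}

\begin{thm}\label{t3}
There are a number $K$ and functions $\nu$, $A(x)$, $B(x)$ of the
parameters $(\l,\om^2)$ with the following properties. They are jointly
analytic for $\re x>K$ and $(\l,\om^2)$ in a complex neighbourhood of
$[0,1/2]\times\{0\}$, and real for real arguments. Further:

{\rm(i)} $A(x)=1+O(1/x)$ and $B(x)=O(1)$ as $x\to+\infty$.

{\rm(ii)} If $w$ solves \eqref{W}, then $v=Aw+Bw'$ solves \eqref{L} for
$x>K+1$. Linearly independent $w_1,w_2$ give
$v_1(x)v_2(x+1)\ne v_2(x)v_1(x+1)$.

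{\rm(iii)} For $0\le\l\le1/2$ we have $1/2<\nu(\l,0)<1$,
$\nu(\l,0)\ge\nu_0-\frac32\l^2$ and $\nu(\l,0)=\nu_0+O(\l^2)$.
\end{thm}

This theorem is proved in Section 4.

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: the secular equation.}
Take $\nu,A,B$ from Theorem \ref{t3}. Let
$w_\pm(x)=x^{(1\pm\nu)/2}(1+O(x))$ be the Frobenius solutions of
\eqref{W} at $x=0$. They are analytic in $(\l,\om^2)$, also at $\om=0$.
Define $c_n^\pm=x^{-1/4}(Aw_\pm+Bw_\pm')$ at $x=n+\vare$ for large $n$,
and continue these sequences down to $n=0$ by \eqref{rec}. They form a
basis of solutions of \eqref{rec}. Hence
\[
f=\G(\nu)\,\mathcal F[c^-],\qquad
g=\G(-\nu)(2\xi/\om)^\nu\,\mathcal F[c^+]
\]
are real-analytic functions of $(\sqrt\vare,\om^2)$ without common
zeros.

For $\om>0$ we have $\l\xi\coth\xi=2\xi\ka$. So \eqref{W} has the
solution
\[
W_{\ka,\nu/2}(2\xi x)=
\frac{\G(\nu)(2\xi)^{(1-\nu)/2}}{\G(\frac{1+\nu}2-\ka)}\,w_-(x)+
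\frac{\G(-\nu)(2\xi)^{(1+\nu)/2}}{\G(\frac{1-\nu}2-\ka)}\,w_+(x),
\]
which decays exponentially together with its derivative
\cite[\S13.14]{nist}. It generates the decaying solution of
\eqref{rec}. We insert this solution in \eqref{bc} and use the
reflection formula for $\G$. It follows that a small $\om>0$ is one of
the $\om_k(\l)$ if and only if
\begin{equation}\label{sec}
f\cos\pi(\ka-\nu/2)+gZ\cos\pi(\ka+\nu/2)=0.
\end{equation}

\emph{Step 2: the signs of $f$ and $g$.}
At $\om=\om_k(\l)$ write $\ka=k+(1+\vartheta)/2$. By \eqref{w1},
$-\l\le\vartheta\le\nu_0-\l$, and \eqref{sec} reads
\begin{equation}\label{sines}
f\sin\tfrac\pi2(\nu-\vartheta)=gZ\sin\tfrac\pi2(\nu+\vartheta).
\end{equation}
Fix $\l>0$ and let $k\to\infty$. Then $\om\to0$ and
$Z\to(\l/2)^{\nu(\l,0)}$. By Theorem \ref{t3}(iii), the numbers
$\nu\pm\vartheta$ stay in a compact subset of $(0,2)$. As $f,g$ have no
common zeros, $fg>0$ at $\om=0$.

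Now take $k=0$ and let $\l\to0$. Then $\om\asymp\l$,
$\nu=\nu_0+O(\l^2)$ and $Z\asymp\l^{\nu_0}$. The sine on the right of
\eqref{sines} is bounded away from zero, and the one on the left is at
least $c\l$ with $c>0$. If $f$ vanished at $\l=\om=0$, we would get
$\l^{\nu_0}=O(\l)$. If $g$ vanished there, we would get
$\l=O(\l^{1+\nu_0})$. Both are false. Thus $fg>0$ on the whole segment
$\om=0$, $0\le\l\le1/2$, and $h=g/f$ is analytic and positive for
$\om\le\om_*$ if $\om_*$ is small.

\emph{Step 3: counting.}
Equation \eqref{sec} says that
$e^{i\pi(\ka-\nu/2)}(1+e^{i\pi\nu}hZ)$ is purely imaginary, that is,
$\Phi:=\ka-\delta(\l,\om)$ is an integer. We have $0<\delta<1$, and
$k<\ka<k+1$ at $\om=\om_k(\l)$ by \eqref{w1}. Therefore $\Phi=k$ if and
only if $\om=\om_k(\l)$.

If $\om<\om_k(\l)$, decrease $\om$ to zero. Along the way $\Phi\ne k$
and $\Phi\to+\infty$, so $\Phi>k$ at the initial point. If
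$\om>\om_k(\l)$, decrease $\l$ to zero. The inequality persists, and
$\Phi$ becomes negative, so $\Phi<k$ at the initial point. By
\eqref{count}, $N_-(\l;\BA_\a)$ is the number of $k\in\N_0$ with
$k<\Phi$. Since $\Phi>-1$, this number is $\lceil\Phi\rceil$.
\end{proof}

Formula \eqref{exact} is uniform in the energy. We spell it out in the
two extreme regimes. Let $\a_k$ be the coupling beyond which $\BA_\a$
has more than $k$ eigenvalues below $1/2$.

\begin{thm}\label{t4}
{\rm(i)} Uniformly for $\l$ in compact subsets of $(0,1/2]$,
\begin{equation}\label{ritz}
\delta(\l,\om)\sim\delta_0(\l)+\delta_1(\l)\om^2+\delta_2(\l)\om^4+\dots,
\qquad\om\to0.
\end{equation}
The number $\delta_0(\l)\in(0,1)$ is determined by the non-zero
solution of \eqref{rec}, \eqref{bc} with $s=1$:
\begin{equation}\label{phase}
c_n=C\cos\bigl(2\sqrt{\l n}+\tfrac\pi4-\pi\delta_0(\l)\bigr)+O(n^{-1/2}),
\qquad C\ne0.
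\end{equation}

{\rm(ii)} Let $\delta_*=\delta_0(1/2)$. Then
$0.27\le\delta_*\le0.3125$. The limit points of
$N_-(1/2;\BA_\a)-\frac1{4\om}$ as $\a\nearrow\sqrt2$ fill the segment
$[-\delta_*,1-\delta_*]$. The numbers $\a_k$ have a complete expansion
in powers of $1/k$, and
\[
\a_k^2=2-\frac1{8(k+\delta_*)^2}+O(k^{-5}).
\]

{\rm(iii)} For fixed $k$ and small $\om$, the ratio $\l_k/\om$ is the
sum of a convergent power series in $\om$, $\om^{\nu_0}$ and
$\om^2\log\om$. With a constant $C_*>0$ independent of $k$,
\begin{equation}\label{low}
\l_k=(2k+1+\nu_0)\,\om-C_*\frac{\G(k+1+\nu_0)}{k!}\,\om^{1+\nu_0}
+O(\om^{1+2\nu_0}).
\end{equation}
\end{thm}
\begin{proof}
(i) By Stirling's series and the symmetry of the Bernoulli polynomials
$\mathsf B_n$,
\begin{equation}\label{stir}
\log Z\sim\nu\log\frac\l2-\sum_{j\ge1}
\frac{\mathsf B_{2j+1}(\frac{1+\nu}2)}{j(2j+1)}
\Bigl(\frac{2\om}{\l}\Bigr)^{2j}.
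\end{equation}
Together with \eqref{delta} this gives \eqref{ritz}. At $\om=0$ we have
$w_\pm=\G(1\pm\nu)\l^{\mp\nu/2}\sqrt x\,J_{\pm\nu}(2\sqrt{\l x})$. The
solution satisfying \eqref{bc} is generated by
$\mathcal F[c^-]w_+-\mathcal F[c^+]w_-$, which is a multiple of
\[
\sqrt x\,\bigl(J_\nu(2\sqrt{\l x})
+h(\l/2)^\nu J_{-\nu}(2\sqrt{\l x})\bigr).
\]
The asymptotics of the Bessel functions and Theorem \ref{t3}(i) yield
\eqref{phase}.

(ii) This follows from \eqref{exact}, \eqref{ritz} and \eqref{w2}.
Indeed, $\a_k^2=2-2\om^2$ where $\om$ solves
$\frac1{4\om}=k+\delta(1/2,\om)$.

(iii) By Theorem \ref{t1}, $\l_k$ exists for small $\om$, and
$\ka=\l_k/(2\om)$ is bounded. By \eqref{exact} and continuity,
$\ka=k+\delta(2\ka\om,\om)$, whence $\ka\to k+(1+\nu_0)/2$. We have
$\nu(2\ka\om,\om^2)=\nu_0+\om^2\wt\nu(\ka,\om)$ with analytic $\wt\nu$,
so that $\om^\nu=\om^{\nu_0}\exp(\wt\nu\,\om^2\log\om)$. Thus
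$\delta(2\ka\om,\om)$ is an analytic function of $\ka$, $\om$,
$\om^{\nu_0}$, $\om^2\log\om$. It equals $(1+\nu_0)/2$ when the last
three variables vanish. The implicit function theorem gives the
convergent series. Its first terms give \eqref{low}, with
$C_*=\frac2\pi h(\sqrt{1/2},0)\sin\pi\nu_0$.
\end{proof}

\section{Proof of Theorem \ref{t3}}
We first treat $b$, $\l$ and $z=\xi^2$ as independent parameters, each
in the complex unit disc. The existence of $A,B$ will be reduced to one
scalar equation for $b$. We then locate its root at $z=0$ and show that
the root is simple.

\vskip0.2cm
{\bf 4.1. The linear problem.}
Let $T_\pm(x)$ be the matrices which carry the column $(w,w')$, for
solutions of \eqref{W}, from $x$ to $x\pm1$. Both $T_\pm$ and $\g_\pm$
are analytic in the parameters and in $1/x$ for $|x|>3/2$. Freezing the
coefficient in \eqref{W}, we get
\begin{equation}\label{T}
T_\pm(x)=\exp\left(\pm\begin{pmatrix}0&1\\Q(x)&0\end{pmatrix}\right)
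+O(x^{-2}),\qquad \g_\pm=1+\frac\l{2x}+O(x^{-2}).
\end{equation}
For $\l=0$ the first remainder is $O(x^{-3})$, and
$\g_\pm=1+\frac1{16}x^{-2}+O(x^{-3})$. For a row $R=(A,B)$ put
\[
\BL R(x)=\sum_\pm\g_\pm(x)R(x\pm1)T_\pm(x)-2\cosh\xi\;R(x).
\]
If $\BL R=(G,H)$, then $\CL(Aw+Bw')=Gw+Hw'$. So we have to solve
$\BL R=0$. The two exponentials in \eqref{T} add up to the scalar
$2\cosh\sqrt Q=2\cosh\xi-\l x^{-1}\cosh\xi+O(x^{-2})$. Consequently,
\begin{equation}\label{cancel}
\g_+T_++\g_-T_--2\cosh\xi=O(x^{-2}).
\end{equation}

Let $\Omega\subset\mathbb C$ be the set of points at distance less than
$1$ from $[0,\infty)$. Denote by $\CH_K$ the Banach space of functions
\[
F(x)=\int_0^\infty e^{-xt}\wh F(t)\,dt,\quad \re x>K;\qquad
\|F\|_K=\sup_{\Omega}|e^{-Kt}\wh F(t)|<\infty,
\]
with $\wh F$ analytic in $\Omega$. Such a function has the expansion
$F\sim\sum_{j\ge0}\wh F^{(j)}(0)x^{-j-1}$ as $x\to+\infty$. The
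coefficients are $O(C^jj!)$, and they determine $F$. Set
\[
X=\CH_K\times(\mathbb C\oplus\CH_K),\qquad
Y=\{(G,H)\in\CH_{K+1}^2:\ \wh G(0)=\wh H(0)=0\},
\]
where $\mathbb C$ stands for the constant functions. We look for $R$ in
$(1,0)+X$.

\begin{lem}\label{l3}
Let $K$ be large. Then $\BL:X\to Y$ is bounded, $\BL(1,0)\in Y$, and
both depend analytically on the parameters. For $z=0$ the operator
$\BL:X\to Y$ is Fredholm of index $-1$. It is injective if, in addition,
$\l>0$ or $(b,\l)=(-1/8,0)$.
\end{lem}
\begin{proof}
The functions $\g_\pm T_\pm-T_\pm(\infty)$ are Laplace transforms of
entire functions which are $O(e^{2|t|})$. The shift $x\mapsto x\pm1$
multiplies $\wh R$ by $e^{\mp t}$. Hence for $R\in\CH_K^2$
\begin{equation}\label{volt}
\wh{\BL R}(t)=\wh R(t)M(t)+\int_0^t\wh R(\tau)\mathcal K(t,\tau)\,d\tau,
\qquad|\mathcal K(t,\tau)|\le C|e^{2t-\tau}|,
\end{equation}
where $M=e^{-t}T_+(\infty)+e^tT_-(\infty)-2\cosh\xi$ and the integral is
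taken along a segment. For $K\ge2$ this gives boundedness and
analyticity with values in $\CH_{K+1}^2$. The values lie in $Y$, also on
constant rows, by \eqref{cancel} and the relation
$R(x\pm1)-R(x)=O(x^{-2})$.

Let $z=0$. Then
\[
M(t)=\begin{pmatrix}2\cosh t-2&-2\sinh t\\0&2\cosh t-2\end{pmatrix},
\]
and $|M(t)^{-1}|\le C|e^{-t}|$ for $t\in\Omega$, $|t|\ge1/2$. Each
diagonal entry has a double zero at $t=0$, so multiplication by $M$ has
index $-4$ from $\CH_K^2$ to $\CH_{K+1}^2$. Let $\BL_\sigma$,
$0\le\sigma\le1$, be the operator \eqref{volt} with the integral
multiplied by $\sigma$. We solve \eqref{volt} for $\wh R(t)$ and
estimate it separately for $|t|\ge2$, where $\re t\ge|t|/2$, and for
$1/2\le|t|\le2$. For $|t|<1/2$ we use the maximum principle. The result
is
\[
\|R\|_K\le C\|\BL_\sigma R\|_{K+1}+\frac{C}{K-1}\|R\|_K
+C_K\sup_{t\in\Omega,\,|t|\le2}\int_0^1|\wh R(ut)|\,du,
\]
with $C$ independent of $K$. Fix $K>2C+1$. The last seminorm is compact
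on $\CH_K^2$ by Montel's theorem. Therefore all $\BL_\sigma$ have
finite-dimensional kernel and closed range, and by homotopy their index
is $-4$. The space $X$ has one more dimension, and $Y$ has codimension
two. So the index of $\BL:X\to Y$ is $-1$.

Suppose that $\BL R=0$ with $0\ne R=(A,B)\in X$. If $\l>0$, take the
Hankel solution $w=\sqrt xH^{(1)}_\nu(2\sqrt{\l x})$ of \eqref{W}. Then
$v=Aw+Bw'$ has an expansion
$e^{2i\sqrt{\l x}}x^\beta(a_0+a_1x^{-1/2}+\dots)$ with $a_0\ne0$ and
$\beta<1/4$. The leading terms of $Aw$ and $Bw'$ cannot cancel, since
their exponents lie in $\frac14+\mathbb Z$ and $-\frac14+\mathbb Z$
respectively. But by Taylor's formula
\[
\CL\bigl(e^{2i\sqrt{\l x}}x^\beta\bigr)=e^{2i\sqrt{\l x}}
\bigl(2i\sqrt\l\,(\beta-\tfrac14)x^{\beta-3/2}+O(x^{\beta-2})\bigr),
\]
which contradicts $\CL v=0$.

If $(b,\l)=(-1/8,0)$, take $w=x^{(1\pm\nu_0)/2}$. For at least one sign,
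$v$ has a non-zero expansion, with leading exponent
$\beta=(1\pm\nu_0)/2-j$, $j\in\N$. Now
$\CL x^\beta=(\beta^2-\beta+\frac18)x^{\beta-2}+O(x^{\beta-3})$. The
quadratic vanishes only at $(1\pm\nu_0)/2$, and $\nu_0$ is not an
integer. Again $\CL v\ne0$.
\end{proof}

Take a point $(b,\l,0)$ at which $\BL$ is injective, and a vector
$e\in Y$ outside its range. The map $(R,\Delta)\mapsto\BL R-\Delta e$
is an isomorphism of $X\times\mathbb C$ onto $Y$ at this point, hence
also near it. So the equation
\begin{equation}\label{LS}
\BL R=\Delta\,e,\qquad R\in(1,0)+X,\quad\Delta\in\mathbb C,
\end{equation}
has a unique solution, analytic in $(b,\l,z)$. The equation $\BL R=0$ is
solvable in $(1,0)+X$ exactly when $\Delta(b,\l,z)=0$. Another choice
of $e$ multiplies $\Delta$ by a non-vanishing analytic function.

For $\l=z=0$, \eqref{T} and the line after it show that the first
component of $\BL R$ is $A(\infty)(b+\frac18)x^{-2}+O(x^{-3})$. Near the
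point $(-1/8,0,0)$ we can therefore take $e=(x^{-2},0)$, and then
\begin{equation}\label{base}
\Delta(b,0,0)=b+1/8.
\end{equation}

\vskip0.2cm
{\bf 4.2. A formula for the index $\nu$.}
We write $(a)_n=a(a+1)\cdots(a+n-1)$ and
$2\tanh(t/2)=\sum_{k\ge0}(-1)^k\theta_kt^{2k+1}$. Here
$\theta_0=1$, $\theta_1=\frac1{12}$, $\theta_2=\frac1{120}$. In general
$\theta_k=8\sum_{n\text{ odd}}(\pi n)^{-2k-2}$, the sum being over
positive $n$, so $0<\theta_{k+1}\le\theta_k/\pi^2$. Put
\begin{equation}\label{ek}
e_k(j)=\frac{(j)_{2k}\,(j+k-\frac12)}{(2k+1)!}
-(-1)^k\theta_k\,(j-\tfrac12)_{2k+1}.
\end{equation}
Then $e_0=0$, and
\[
e_1(j)=\tfrac14(j+\tfrac12)\bigl((j+\tfrac12)^2-\tfrac12\bigr),\qquad
e_2(j)=\tfrac1{48}(j+\tfrac32)\bigl((j+\tfrac32)^2-\tfrac{11}8\bigr).
\]
Further, let $r_m=(m-\frac12)^3/(4m)$, $\rho_m=r_1\cdots r_m$,
$\rho_0=1$, $\mu_m=2/(2m-1)^2$, and for $1\le k\le(m-1)/2$
\[
p_{m,k}=\binom m{2k+1}\frac{\rho_{m-2k}}{m\rho_m},\qquad
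q_{m,k}=e_{k+1}(m-1-2k)\frac{\rho_{m-1-2k}}{m\rho_m}.
\]
Define $d_m=d_m(\l)$ by $d_0=-1$ and
\begin{equation}\label{dm}
d_m=(1-\mu_m)d_{m-1}+\sum_{k}\l^{2k}
\bigl(q_{m,k}d_{m-1-2k}-p_{m,k}d_{m-2k}\bigr).
\end{equation}

\begin{lem}\label{l4}
Let $z=0$, $\l>0$ and $b=(\nu^2-1)/4$, where $\nu$ may be complex. If
$\BL R=0$ for some $R\in(1,0)+X$, then $d_m(\l)\to-\cos\pi\nu$.
\end{lem}
\begin{proof}
Let $w_{1,2}$ be multiples of $\sqrt xH_\nu^{(1,2)}(2\sqrt{\l x})$,
normalized so that $\Pi=w_1w_2\sim\sum_{m\ge0}\Pi_mx^{1/2-m}$ with
$\Pi_0=1$. The equation $\Pi'''=4Q\Pi'+2Q'\Pi$ gives
\begin{equation}\label{Pi}
\Pi_m=(-\l)^{-m}\rho_m\prod_{i=1}^m
\Bigl(1-\frac{\nu^2}{(i-\frac12)^2}\Bigr).
\end{equation}
The product tends to $\cos\pi\nu$. Put $u_i=x^{-1/4}(Aw_i+Bw_i')$ and
\[
P=u_1u_2=x^{-1/2}\bigl((A^2-QB^2)\Pi+AB\,\Pi'+\tfrac12B^2\Pi''\bigr)
\sim\sum_{m\ge0}P_mx^{-m}.
\]
The coefficients of $A$ and $B$ are $O(C^jj!)$, and $A^2-QB^2\to1$. Hence
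\[
|P_m-\Pi_m|\le\sum_{j=1}^m(Cm)^j|\Pi_{m-j}|.
\]
Since $r_i\ge i^2/32$ and $m!/(m-j)!\ge(m!)^{j/m}\ge(m/3)^j$, we have
$\rho_{m-j}\le(C/m^2)^j\rho_m$. Thus $P_m-\Pi_m=O(\l^{-m}\rho_m/m)$, and
\begin{equation}\label{lim}
(-\l)^mP_m/\rho_m\to\cos\pi\nu.
\end{equation}

Now we compute $P_m$ from the difference equation. The functions
$u_i^\pm(x)=(x+\l\pm\frac12)^{1/2}u_i(x\pm1)$ satisfy
$u_i^++u_i^-=2\sqrt x\,u_i$. The two formulas
$S(x\pm\frac12)=\frac12(u_1u_2^\pm+u_2u_1^\pm)$ define the same function
$S$, and
\begin{gather*}
S(x+\tfrac12)+S(x-\tfrac12)=2\sqrt x\,P,\\
u_1^+u_2^+-u_1^-u_2^-=2\sqrt x\,\bigl(S(x+\tfrac12)-S(x-\tfrac12)\bigr).
\end{gather*}
The function $S$ has an asymptotic expansion in powers of $x^{-1/2}$.
Eliminating it, we obtain an identity of formal series, where $D=d/dx$:
\[
(x+\l)(\sinh D)P+\tfrac12(\cosh D)P=2\sqrt x\,\tanh(D/2)(\sqrt x\,P).
\]
Its coefficient at $x^{-m-1}$ gives
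\[
-\l\sum_{k}\binom m{2k+1}P_{m-2k}=\sum_{k}e_{k+1}(m-1-2k)P_{m-1-2k},
\]
with both sums over $0\le k\le(m-1)/2$. This is \eqref{dm} for the
numbers $-(-\l)^mP_m/\rho_m$. As $P_0=1$, these numbers are the $d_m$,
and \eqref{lim} completes the proof.
\end{proof}

\begin{lem}\label{l5}
The limit $d(\l)=\lim d_m(\l)$ exists and is continuous on $[0,1/2]$.
Moreover, $0<d(\l)<1$, $d(0)=-\cos\pi\nu_0$ and
$|d(\l)-d(0)|\le3\l^2$.
\end{lem}
\begin{proof}
Direct computation gives $p_{3,1}=\frac{2048}{3375}$,
$q_{3,1}=\frac{1792}{3375}$ and
\[
d_1=1,\qquad d_2=\frac79,\qquad
d_3=\frac{161-256\l^2}{225}\in\Bigl[\frac{97}{225},\frac{161}{225}\Bigr].
\]
Write $q_{m,k}=q'_{m,k}+q''_{m,k}$ according to the two terms in
\eqref{ek}. Then $q'_{3,1}=0$. For $m\ge4$ we have
$0\le-q''_{m,1}\le q'_{m,1}$, because $e_2(j)>0$. The inequality
$r_i\ge\frac14(i-1)(i-\frac12)$ yields, for $m\ge4$,
\[
p_{m,1}\le\frac{8}{3(m-\frac12)(m-\frac32)},\qquad
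0\le q_{m,1}\le q'_{m,1}\le\frac{8}{15(m-\frac12)(m-\frac52)}.
\]
The sums telescope:
\begin{equation}\label{s1}
\frac14\sum_{m\ge4}p_{m,1}\le\frac4{15},\qquad
\frac14\sum_{m\ge4}q'_{m,1}\le\frac{16}{225}.
\end{equation}
Hence $\frac14\sum_{m\ge3}(p_{m,1}+|q'_{m,1}|+|q''_{m,1}|)\le\frac{156}{225}$.

By the same inequality for $r_i$, the passage from $(m,k)$ to
$(m+2,k+1)$ multiplies $p$ and $q'$ by at most the first, and $|q''|$ by
at most the second, of the numbers
\[
\frac{4}{5(m+\frac12)(m+\frac32)},\qquad
\frac{16(m+\frac52)}{\pi^2(m+\frac12)(m+1)(m+2)}.
\]
For $m\ge3$ both are less than $2/15$. Summing a geometric series with
ratio $1/30$, we get
\begin{equation}\label{s2}
\sum_{k\ge2}\sum_m4^{-k}(p_{m,k}+|q_{m,k}|)\le
\frac1{29}\cdot\frac{156}{225}<0.024.
\end{equation}

Let $m\ge4$ and assume that $0<d_j\le1$ for $1\le j<m$. Iterate the
first term in \eqref{dm} down to $d_3$. Using \eqref{s1}, \eqref{s2} and
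$\sum_{i\ge4}\mu_i\le1/6$, we find
\[
0.06<\frac56\cdot\frac{97}{225}-\frac4{15}-0.024\le d_m\le
\frac{161}{225}+\frac{16}{225}+0.024<0.82.
\]
By induction these bounds hold for all $m\ge4$. Then \eqref{dm} shows
that $\sum|d_m-d_{m-1}|$ converges uniformly in $\l$. For $\l=0$ the
limit is $-\prod(1-\mu_i)=-\cos\pi\nu_0$. Finally, iterating down to
$d_2$ gives
$|d(\l)-d(0)|\le4\l^2\bigl(\frac{156}{225}+0.024\bigr)\le3\l^2$.
\end{proof}

\vskip0.2cm
{\bf 4.3. End of the proof.}
For $0\le\l\le1/2$ define $\nu(\l,0)\in(1/2,1)$ by
\begin{equation}\label{nu}
\cos\pi\nu(\l,0)=-d(\l),
\end{equation}
and let $b(\l)=(\nu(\l,0)^2-1)/4$, so that $b(0)=-1/8$. Since
$\pi\sin\pi\nu>2$ on $[1/2,\nu_0]$, Lemma \ref{l5} gives statement (iii).

By Lemma \ref{l3}, the function $\Delta$ is defined near each point
$(b(\l),\l,0)$. Let $m(\l)\ge0$ be the order of vanishing of
$\Delta(\cdot,\l,0)$ at $b(\l)$. The function $\cos\pi\sqrt{1+4b}$ is
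injective near $b(\l)$. So Lemma \ref{l4} and \eqref{base} show that,
for $\l'\in[0,1/2]$ close to $\l$, the only possible zero of
$\Delta(\cdot,\l',0)$ in a small fixed disc around $b(\l)$ is $b(\l')$.
By Rouch\'e's theorem, $m(\l)$ is locally constant. By \eqref{base},
$m(0)=1$. Hence $b(\l)$ is a simple zero for every $\l\in[0,1/2]$.

The implicit function theorem now gives a root $b(\l,z)$ of $\Delta$,
and \eqref{LS} gives a solution $R=(A,B)\in(1,0)+X$ of $\BL R=0$. By
uniqueness, the local solutions agree on a neighbourhood of
$[0,1/2]\times\{0\}$ and are real for real parameters. With
$\nu=\sqrt{1+4b}$, this proves (i) and the first part of (ii).

Since $\g_-(x+1)=\g_+(x)$, the expression
\[
\g_+(x)\bigl(v_1(x)v_2(x+1)-v_2(x)v_1(x+1)\bigr)
\]
has period $1$. It is the product of $\g_+$, the Wronskian of $w_1,w_2$,
and the determinant with the rows $R(x)$ and $R(x+1)T_+(x)$. As
$x\to+\infty$, this determinant tends to
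$(1-zB(\infty)^2)\,\xi^{-1}\sinh\xi$, which is non-zero for small $z$.
This gives the second part of (ii). \qed

\section{Concluding remarks}
{\bf 5.1.} The function $\nu(\l,0)$ is given by \eqref{dm} and
\eqref{nu}. For $\l>0$, the value $h(\sqrt\vare,0)$ is then determined by
\eqref{phase} and by \eqref{delta} with $Z=(\l/2)^\nu$. We know no closed
expression for these functions or for $\delta_*$, and we have not
estimated $\om_*$. The values $\a_1\approx1.387559$,
$\a_2\approx1.405798$, $\a_3\approx1.410138$ computed in \cite{elt}
correspond to $1/(4\om)\approx1.2938$, $2.2950$, $3.2954$. They agree
with \eqref{w2} and suggest, without proving it, that
$\delta_*\approx0.296$.

\vskip0.2cm
{\bf 5.2.} The idea of comparing with Pollaczek matrices comes from
\cite{sol}. However, the entrywise inequality $1/2\le j_n\le j_n'$ of
\cite[Lemma 4.1]{sol} does not by itself order all the eigenvalues above
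$1$. For the entries $L,a,L,\frac12,\frac12,\dots$ with large $L$, the
second largest eigenvalue is $L-a/2+O(1/L)$, which is smaller for $a=1$
than for $a=1/2$. This is why Lemma \ref{l2} has a monotonicity
assumption. Proposition \ref{p1} does not depend on that lemma of
\cite{sol}, and \eqref{old} follows from \eqref{b3}.

\end{document}
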